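\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\corr}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}%
 {\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
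 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The chiral quantum master equation as a Stokes formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Si Li proved that a chiral interaction of the free $\beta\gamma$--$bc$ system on a flat surface solves the renormalized quantum master equation exactly when its zero mode solves the Maurer--Cartan equation in the mode Lie algebra of the vertex algebra. We give a short self-contained proof, including the ultraviolet finiteness needed to state the result. The heat kernel cutoffs on the edges of a graph can be removed in any order. It follows that a graph integral depends only on its limiting integrand, and partial fractions then reduce the master equation to Cauchy's formula in one variable.
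\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge theory can be quantized only if its symmetries survive renormalization. The Batalin--Vilkovisky (BV) formalism \cite{BV} expresses this requirement as the quantum master equation, and Costello \cite{Costello} gave the equation a rigorous meaning using heat kernel cutoffs. In that form it is an infinite system of identities among limits of Feynman integrals. For geometric applications one wants to replace this system by algebra.

In dimension one, Grady, Q.~Li and S.~Li \cite{GLL} related it to Fedosov's flat connections. In dimension two, S.~Li \cite{Li} treated chiral interactions $I$ of the free $\beta\gamma$--$bc$ system, a type of deformation studied in physics by Dijkgraaf \cite{Dijkgraaf}. He showed that no counterterms are needed on a flat surface, and that
\[
\boxed{\text{master equation for the effective interaction}}
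\iff
\boxed{\textstyle\oint I\text{ is Maurer--Cartan}}\,.
\]
This theorem underlies his solution of the higher genus B-model on elliptic curves. We give a simpler proof of it, in the same generality (Theorem \ref{thm-main}).

The original proof rests on two results of \cite{Li-modular}. Proposition B.1 there shows, by Kirchhoff's tree formulas, that chiral graph integrals converge as the cutoff $\ep$ is removed. Proposition B.2 computes the limit when one edge carries the BV kernel at scale $\ep$. It produces constants given by multiple integrals, which in \cite{Li} are symmetrized, evaluated and matched with the operator product expansion.

A second approach starts from the regularized integrals of Li and Zhou \cite{LZ}, which satisfy a Stokes formula with residues. Gui and Li \cite{GL} used them to prove a master equation for chiral chains on an elliptic curve. To recover the theorem above from this, one needs a comparison with the heat kernel regularization, which \cite{LZ} leaves as an expectation. Wang and Yan \cite{WY} recently proved that heat kernel and principal value regularizations agree on all closed real-analytic K\"ahler manifolds, using wonderful compactifications. Earlier, Wang \cite{Wang} had treated finiteness and anomalies on $\C^d$ by compactifying the space of Schwinger parameters.

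Our proof has three parts.
\begin{enumerate}
\item One estimate shows that a graph integral converges even when each edge has its own cutoff.
\item We may therefore remove any chosen cutoff first. This is a calculation in one variable, and it shows that the limit depends only on the limiting integrand, regardless of the graph it came from.
\item We may therefore expand the integrand in partial fractions. The Stokes formula becomes Cauchy's formula, and Wick's theorem identifies the residues with the bracket of modes.
\end{enumerate}
In this way the convergence estimate does all the analytic work. We need no counterpart of Proposition B.2 or its constants, no tree formulas and no compactification. We also work at one fixed scale $L$ and directly on the given surface, so there is no limit $L\to0$ and no descent from $\C$ to its quotients. Beyond the definitions, we quote only Wick's theorem.

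Several ideas are borrowed. The Gaussian integration by parts in (1) is that of \cite[Proposition B.1]{Li-modular}; we bound its coefficients by the classical maximum principle for electrical networks. The Stokes formula and its notation are modelled on \cite{LZ}, and the idea of deriving a master equation from it and Wick's theorem is that of \cite{GL}. On closed surfaces the conclusion of (2) is closely related to the much more general theorem of \cite{WY}. What we add is the elementary passage from (1) to (2) and (3).

\medskip
\noindent\textbf{Conventions.}
\begin{itemize}
\item We use the Koszul sign rule. The forms $dz$ and $d\bar z$ are odd, and anticommute with odd functionals and odd operators. The integral of a form is that of its top component.
\item We write $d^2z=\frac i2dz\wedge d\bar z$, $\pa=\pa/\pa z$, $\pa_j=\pa/\pa z_j$ and $z_{jk}=z_j-z_k$, while $\db$ is the Dolbeault differential. Writing $f(z)$ does not mean that $f$ is holomorphic.
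\item Functions \emph{converge smoothly} if all their derivatives converge locally uniformly.
\item If $\alpha=z_{jk}^{-m-1}dz_j\wedge\beta$, where $\beta$ is smooth and does not contain $dz_j$, we put
\[
\Res_{jk}\alpha=\frac1{m!}\,(\pa_j^m\beta)\big|_{z_j=z_k}.
\]
The restriction is the pullback of forms. By the Leibniz rule the result is independent of the choice of $m\ge0$.
\end{itemize}

\section{Chiral interactions in the effective BV formalism}

In this section we recall the setting of \cite[Section 3]{Li} and fix the signs and constants.

\subsection{Fields and their vertex algebra}
Let $\Sigma=\C/\Lambda$, where $\Lambda$ is $0$, $\Z$ or $\Z+\Z\tau$ with $\operatorname{Im}\tau>0$. Let $\h=\bigoplus_m\h_m$ be a graded vector space with finite dimensional components and a symplectic pairing $\pair{-,-}$ of degree $0$. We use the same symbol for the dual pairing on $\h^*$. The fields, their pairing and their differential are
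\[
\E=\Omega_c^{0,\bullet}(\Sigma)\otimes\h,\qquad
\omega(\varphi_1,\varphi_2)=\int_\Sigma dz\wedge\pair{\varphi_1,\varphi_2},\qquad
Q=\db+\delta .
\]
Here $\delta\in\C[\pa]\otimes\bigoplus_m\Hom(\h_m,\h_{m+1})$ has square zero and is compatible with $\omega$. A \emph{functional} is a formal power series on $\E$ whose Taylor coefficients are distributions.

Let $\V=\C[[\pa^la]][[\hbar]]$, where $l\geq0$ and $a$ runs over a homogeneous basis of $\h^*$. The inner completion is by polynomial degree. Let $T$ be the derivation $\pa^la\mapsto\pa^{l+1}a$. Substituting $\pa_z^l\,a(\varphi)$ for $\pa^la$ turns $A\in\V$ into a $(0,\bullet)$-form $A(z)$ on $\Sigma$ with values in functionals of $\varphi\in\E$. By duality, $Q$ acts on functionals and $\delta$ acts on $\V$, both as derivations, and
\begin{equation}\label{eq-descent}
(Q+\db)A(z)=(\delta A)(z).
\end{equation}

The space $\V$ is the $\beta\gamma$--$bc$ vertex algebra, with translation operator $T$ and operator product expansion
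\[
a(z_1)b(z_2)\sim\frac{i\hbar}{\pi}\,\frac{\pair{a,b}}{z_{12}},\qquad a,b\in\h^*.
\]
Let $c_{12}$ contract one field at $z_1$ with one field at $z_2$, in all possible ways, by the rule $a(z_1)b(z_2)\mapsto i\pair{a,b}/\pi z_{12}$ and its derivatives. Wick's theorem \cite[Theorem 3.3]{Kac} says that the operator product of $A,B\in\V$ is obtained by applying $e^{\hbar c_{12}}$ and expanding the remaining fields in powers of $z_{12}$. The coefficient of $z_{12}^{-1}$ is $A_{(0)}B$. Thus
\begin{equation}\label{eq-wick}
(A_{(0)}B)(z_2)=\Res_{12}\big(dz_1\wedge e^{\hbar c_{12}}A(z_1)B(z_2)\big).
\end{equation}
In particular $A_{(0)}B$ is divisible by $\hbar$.

\subsection{Modes and local functionals}
The mode Lie algebra of $\V$ is
\[
\oint\V=\V[z,z^{-1}]\big/\im(T+\pa_z).
\]
We write $\oint A$ for the class of $A\in\V$. On these classes the differential and bracket are
\[
\delta\oint A=\oint\delta A,\qquad \Big[\oint A,\oint B\Big]=\oint A_{(0)}B .
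\]
Split $A(z)=A'(z)+d\bar z\,A''(z)$ by form degree. The local functional of $A$ is
\begin{equation}\label{eq-hat}
\hat A=i\int_\Sigma A''\,d^2z=\int_\Sigma\nu\,A(z),\qquad \nu=-\tfrac12\,dz .
\end{equation}

\begin{rmk}
In \cite{Li} this functional is written $i\int dz\,A(\varphi)$, and the graph integrals are computed with the measure $d^2z$. We read the symbol as \eqref{eq-hat}, which gives exactly the constant stated there. Any other normalization amounts to replacing $I$ by a constant multiple in Theorem \ref{thm-main}, and multiplies the bracket in \eqref{eq-MC} by that constant.
\end{rmk}

The following fact from the formal calculus of variations is standard.

\begin{lem}\label{lem-zero}
If $B\in\V$ has no constant term, then
\[
\oint B=0\iff B\in T\V\iff\hat B=0 .
\]
\end{lem}

\begin{proof}
The middle condition clearly implies the other two.

Suppose $B=(T+\pa_z)\sum_lA_lz^l$. We may discard the constant terms of the $A_l$. On series without constant term $T$ is injective, as one sees from the highest derivative occurring in a homogeneous component. So the largest $l$ with $A_l\ne0$ is not positive, and the coefficient of $z^0$ gives $B=TA_0$.

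Suppose $\hat B=0$. We may assume that $B$ is a homogeneous polynomial of degree $m\ge1$. Put $B_a=\sum_l(-T)^l\,\pa B/\pa(\pa^la)$. Integration by parts gives $\hat B=i\sum_a\int a''B_a'\,d^2z$. The components $a''$, and the jets of the components $a'$ at a point, are arbitrary. Hence every $B_a$ vanishes. By Euler's identity, $mB\equiv\sum_aaB_a=0$ modulo $T\V$.
\end{proof}

\subsection{Heat kernel regularization}
Put $h_t(z)=\frac1{2\pi t}e^{-|z|^2/2t}$ and $h_t^\Sigma(z)=\sum_{\lambda\in\Lambda}h_t(z+\lambda)$. The BV kernel and the propagator are
\[
K_t=i\,h_t^\Sigma(z_{12})\,(d\bar z_1-d\bar z_2),\qquad
P_\ep^L(z)=-2i\int_\ep^L\pa h_t^\Sigma(z)\,dt .
\]
They define second order operators on functionals by the contraction rules
\[
\Delta_t\big(a(z_1)b(z_2)\big)=\pair{a,b}K_t,\qquad
\pa_{P_\ep^L}\big(a(z_1)b(z_2)\big)=\pair{a,b}P_\ep^L(z_{12}).
\]
The heat equation gives $\db P_\ep^L(z_{12})=K_\ep-K_L$. By \eqref{eq-descent} it follows that $[Q,\pa_{P_\ep^L}]=\Delta_\ep-\Delta_L$; the terms containing $\delta$ cancel because $\delta$ has constant coefficients and is compatible with $\omega$. Contraction operators commute with each other, so
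\begin{equation}\label{eq-RG}
(Q+\hbar\Delta_L)\,e^{\hbar\pa_{P_\ep^L}}=e^{\hbar\pa_{P_\ep^L}}\,(Q+\hbar\Delta_\ep).
\end{equation}

Away from $0\in\Sigma$ the propagator converges smoothly, as $\ep\to0$, to a function $P_0^L$ with Gaussian decay at infinity. Its singularity at $0$ is described by the smooth function
\begin{equation}\label{eq-q}
q_t(z)=\frac{1-e^{-|z|^2/2t}}{z},\qquad\text{which satisfies}\qquad
\frac{\pa q_t}{\pa t}=2\pi\,\pa h_t,\qquad \frac{\pa q_t}{\pa\bar z}=\pi h_t .
\end{equation}
Indeed, the term $\lambda=0$ of $P_\ep^L$ equals $\frac i\pi(q_\ep-q_L)$. So near $0$
\begin{equation}\label{eq-split}
P_\ep^L=\frac i\pi\,q_\ep+s_\ep,\qquad\text{where $s_\ep\to s_0$ smoothly.}
\end{equation}

\begin{defn}
A \emph{chiral interaction} is an element $I\in\V$ of cohomological degree $1$ that is at least cubic modulo $\hbar$. Its sum over connected Feynman graphs is
\[
W(P_\ep^L,\hat I)=\hbar\log\big(e^{\hbar\pa_{P_\ep^L}}e^{\hat I/\hbar}\big).
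\]
\end{defn}

Give each field \emph{weight} $1$, and give $\hbar$ weight $2$. The operators $Q$, $\hbar\Delta_L$ and $\hbar\pa_{P_\ep^L}$ preserve weight. Having degree $1$, a chiral interaction has no constant term, so every term of $\hat I/\hbar$ has positive weight. All series below are therefore finite sums in each weight, and limits are taken weight by weight.

\section{The master equation and the Maurer--Cartan equation}

In this section we state the analytic input, which is proved in Appendix \ref{app}, and deduce the finiteness of the theory and the main theorem. The scale $L>0$ is fixed.

\subsection{Integrals with holomorphic poles}

\begin{defn}
A family $f_\ep$ of smooth functions on $\Sigma^n$ is \emph{admissible} if, near each point $x$, it is a finite sum of terms
\begin{equation}\label{eq-adm}
g_\ep\prod_{e\in E}\pa^{l_e}q_\ep(z_e),\qquad l_e\ge0,
\end{equation}
where $g_\ep$ converges smoothly as $\ep\to0$. Here $E$ is a finite list of pairs $e=(j,k)$ with $j<k$ and $x_j=x_k$, repetitions allowed, and $z_e=z_{jk}$ is the local difference that vanishes at $x$.
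\end{defn}

Off the diagonals, an admissible family converges smoothly to a function $f$ that has \emph{holomorphic poles}: locally $f$ is a smooth function divided by a product of differences $z_{jk}$. Every such $f$ arises in this way, as one sees by using a partition of unity and replacing each $1/z_{jk}$ by $q_\ep(z_{jk})$. We apply both terms to forms, coefficient by coefficient. If $\alpha$ has holomorphic poles, we compute $\db\alpha$ off the diagonals, and $\Res_{jk}\alpha$ at the points where only $z_j$ and $z_k$ coincide. Both again have holomorphic poles.

\begin{prop}\label{prop-int}
Let $\alpha$ be a compactly supported form on $\Sigma^n$ with holomorphic poles.
\begin{enumerate}
\item[(a)] Let $\alpha_\ep$ be an admissible family with limit $\alpha$, supported in a fixed compact set. Then
\[
\dashint_{\Sigma^n}\alpha:=\lim_{\ep\to0}\int_{\Sigma^n}\alpha_\ep
\]
exists and depends only on $\alpha$. For a fixed denominator, it is a distribution in the numerator.
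\item[(b)] If $\alpha$ has type $(n,n-1)$, then
\[
\dashint_{\Sigma^n}\db\alpha=-2\pi i\sum_{j<k}\dashint_{\Sigma^{n-1}}\Res_{jk}\alpha .
\]
\end{enumerate}
\end{prop}

\begin{rmk}\label{rmk-infinity}
For noncompact $\Sigma$ we shall also meet terms in which one variable $z_v$ is unbounded, the others stay in a compact set, and all derivatives decay rapidly as $z_v\to\infty$. To integrate them, insert cutoffs $\psi_R(z_1)\cdots\psi_R(z_n)$ that exhaust $\Sigma^n$ and have uniformly bounded derivatives, and let $R\to\infty$. Where $z_v$ is large no pole involves it, so we may integrate over that region first, in the ordinary sense. The resulting numerator tends to zero smoothly as the region recedes. By the last sentence of (a), the limit $R\to\infty$ exists and derivatives of $\psi_R$ contribute nothing to it. Thus (b) holds for such terms too. The same cutoffs give the meaning of $\Delta_L$ on the functionals below, since $K_L$ is not compactly supported.
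\end{rmk}

\subsection{Ultraviolet finiteness}
For $A_1,\dots,A_n\in\V$ consider the form
\[
X=\nu_1A_1(z_1)\cdots\nu_nA_n(z_n),\qquad \nu_j=-\tfrac12dz_j,
\]
whose integral is $\hat A_1\cdots\hat A_n$. Then $e^{\hbar\pa_{P_\ep^L}}X$ is a sum over graphs with $n$ vertices. An edge between distinct vertices contributes a factor $\pa^lP_\ep^L(z_{jk})$. A loop contributes $\pa^lP_\ep^L(0)$, which equals $\pa^ls_\ep(0)$ because $q_\ep$ is $\bar z$ times a smooth function. By \eqref{eq-split}, each graph, evaluated on external fields, is an admissible family. Put
\[
\corr{X}=\lim_{\ep\to0}e^{\hbar\pa_{P_\ep^L}}X\qquad\text{off the diagonals.}
\]
The propagator is a $0$-form. In top degree each $d\bar z_j$ must therefore come from an external field at $z_j$, and the support is compact. Proposition \ref{prop-int}(a) gives
\begin{equation}\label{eq-corr}
\corr{\hat A_1\cdots\hat A_n}:=\lim_{\ep\to0}e^{\hbar\pa_{P_\ep^L}}\big(\hat A_1\cdots\hat A_n\big)=\dashint_{\Sigma^n}\corr{X}.
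\end{equation}
This vanishes if some $\hat A_j=0$, since a total derivative or a constant contributes nothing (Lemma \ref{lem-zero}). The convergence holds for each graph separately, which proves the following.

\begin{thm}[Li \cite{Li-modular,Li}]\label{thm-UV}
For every chiral interaction $I$ the functional
\[
\hat I[L]=\lim_{\ep\to0}W(P_\ep^L,\hat I)
\]
exists, and $e^{\hat I[L]/\hbar}=\corr{e^{\hat I/\hbar}}$.\qed
\end{thm}

\subsection{The master equation}
The renormalized quantum master equation at scale $L$ is
\begin{equation}\label{eq-QME}
(Q+\hbar\Delta_L)\,e^{\hat I[L]/\hbar}=0 .
\end{equation}
In terms of the BV bracket of $\Delta_L$, it reads $Q\hat I[L]+\hbar\Delta_L\hat I[L]+\frac12\{\hat I[L],\hat I[L]\}_L=0$.

\begin{thm}[Li {\cite[Section 3.5]{Li}}]\label{thm-main}
Let $\Sigma$ be $\C$, $\C/\Z$ or an elliptic curve, and let $I$ be a chiral interaction. Then \eqref{eq-QME} holds for all $L>0$ if and only if it holds for one $L>0$, if and only if
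\begin{equation}\label{eq-MC}
\delta\oint I+\frac12\Big(\frac{i\hbar}{\pi}\Big)^{-1}\Big[\oint I,\oint I\Big]=0 .
\end{equation}
\end{thm}

\begin{proof}
The left side of \eqref{eq-MC} is $\oint O$, where $O=\delta I+\frac{\pi}{2i\hbar}I_{(0)}I$. We shall prove that, for every $L$,
\begin{equation}\label{eq-anomaly}
(Q+\hbar\Delta_L)\,e^{\hat I[L]/\hbar}=-\frac1\hbar\,\corr{\hat O\,e^{\hat I/\hbar}}.
\end{equation}
Let $X_n=\nu_1I(z_1)\cdots\nu_nI(z_n)$. Its factors $\nu_jI(z_j)$ are even, so $X_n$ is invariant under permutations of the points.

\medskip
\noindent\emph{Step 1: Off the diagonals.}
Since $\db$ commutes with $\pa_{P_\ep^L}$, equation \eqref{eq-RG} gives
\[
(Q+\hbar\Delta_L+\db)\,e^{\hbar\pa_{P_\ep^L}}X_n
=e^{\hbar\pa_{P_\ep^L}}\big((Q+\db)X_n+\hbar\Delta_\ep X_n\big).
\]
In $\Delta_\ep X_n$, a contraction within one vertex is zero because $d\bar z_1-d\bar z_2$ vanishes on the diagonal. A contraction between two vertices tends to zero off the diagonals. Letting $\ep\to0$ there, we get
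\begin{equation}\label{eq-step1}
(Q+\hbar\Delta_L)\corr{X_n}=\corr{(Q+\db)X_n}-\db\corr{X_n}.
\end{equation}
By \eqref{eq-descent}, $(Q+\db)X_n$ is the sum of the $n$ forms obtained from $X_n$ by replacing one $I$ with $-\delta I$.

\medskip
\noindent\emph{Step 2: The residues.}
Take small disjoint discs $U_2,\dots,U_n$ in $\Sigma$, and let $z_1\in U_2$ and $z_j\in U_j$ for $j\ge2$. On their union define a kernel $S(x,y)$ to be $s_0(x-y)$ if $x,y$ lie in the same disc, and $P_0^L(x-y)$ otherwise. By \eqref{eq-split} and the description of loops above,
\[
\corr{X_n}=e^{\hbar\pa_S}e^{\hbar c_{12}}X_n ,
\]
whereas $\corr{X}=e^{\hbar\pa_S}X$ if $X$ has just one vertex in each disc. The kernel $S$ is smooth. So $e^{\hbar\pa_S}$ commutes with $\pa_1$ and with restriction to $z_1=z_2$, and hence with $\Res_{12}$. Since $\nu_1I(z_1)\nu_2I(z_2)=\frac12\,dz_1\,\nu_2\,I(z_1)I(z_2)$, formula \eqref{eq-wick} yields
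\begin{equation}\label{eq-step2}
\Res_{12}\corr{X_n}=\tfrac12\corr{\nu_2\,(I_{(0)}I)(z_2)\;\nu_3I(z_3)\cdots\nu_nI(z_n)}.
\end{equation}

\medskip
\noindent\emph{Step 3: The Stokes formula.}
We integrate \eqref{eq-step1} over $\Sigma^n$, after checking the supports. In each term of the $(n,n-1)$ part of $\corr{X_n}$, and of the top part of $\Delta_L\corr{X_n}$, all vertices but at most one receive their $d\bar z$ from an external field. The remaining vertex cannot be contracted entirely with itself, because $I$ has degree $1$ and the pairing has degree $0$. It therefore carries an external field, or is joined to another vertex by a kernel with Gaussian decay. So Remark \ref{rmk-infinity} applies.

The operator $Q+\hbar\Delta_L$ acts only on the external inputs, so it commutes with $\dashint$. Proposition \ref{prop-int}(b), together with \eqref{eq-corr}, \eqref{eq-step2} and the symmetry of $X_n$, now gives
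\[
(Q+\hbar\Delta_L)\corr{\hat I^n}
=-n\,\corr{\widehat{\delta I}\;\hat I^{n-1}}
+\pi i\binom n2\corr{\widehat{I_{(0)}I}\;\hat I^{n-2}}.
\]
Dividing by $n!\,\hbar^n$ and summing over $n$ proves \eqref{eq-anomaly}.

\medskip
\noindent\emph{Step 4: The equivalence.}
The element $O$ has degree $2$, and so has no constant term. By Lemma \ref{lem-zero}, equation \eqref{eq-MC} is equivalent to $\hat O=0$. If it holds, \eqref{eq-anomaly} gives \eqref{eq-QME} for every $L$.

If it fails, let $F$ be the nonzero component of $\hat O$ of lowest weight. The component of $\corr{\hat Oe^{\hat I/\hbar}}$ of that weight is $\corr{F}$. Contractions lower the polynomial degree, so $\corr{F}$ and $F$ have the same part of highest polynomial degree. Thus $\corr{F}\ne0$, and \eqref{eq-QME} fails for every $L$.
\end{proof}

\appendix

\section{Analysis of the graph integrals}\label{app}

Here we prove Proposition \ref{prop-int}. By a partition of unity we may assume that all supports lie in a small neighbourhood of one point $x\in\Sigma^n$. We identify it with an open subset of $\C^n$, choosing equal lifts for equal coordinates of $x$. Functions are integrated against Lebesgue measure.

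\subsection*{Independent cutoffs}

\begin{lem}\label{lem-joint}
Fix a compact set $Y\subset\C^n$, a finite list $E$ of pairs $j<k$, and integers $l_e\geq0$. For smooth $g$ supported in $Y$, the integral
\[
\int_{\C^n}g\prod_{e\in E}\pa^{l_e}q_{\ep_e}(z_e)
\]
has a limit as $(\ep_e)\to0$ in $(0,1]^E$. It is bounded by $C\|g\|_{C^N}$, with $C$ and $N$ independent of $g$ and $(\ep_e)$.
\end{lem}

\begin{proof}
By \eqref{eq-q}, $q_\ep=q_1-2\pi\int_\ep^1\pa h_t\,dt$. Expand the product and absorb the smooth factors $\pa^{l_e}q_1$ into $g$. It then suffices to prove that
\begin{equation}\label{eq-L1}
\int_{(0,1]^E}|w(t)|\,dt\le C\|g\|_{C^N},\qquad\text{where}\quad
w(t)=\int g\prod_e\pa^{l_e+1}h_{t_e}(z_e).
\end{equation}

Fix $t$ and an edge $e=(j,k)$. For $u\in\R^n$ write $u_e=u_j-u_k$, and likewise for the other edges. Consider the energy
\[
\frac{(u_e-1)^2}{t_e}+\sum_{e'\ne e}\frac{u_{e'}^2}{t_{e'}} .
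\]
Translate $u$ so that $u_k=0$, and then move each coordinate to the nearest point of $[0,1]$. No summand increases. So the energy attains its minimum over $\R^n$ at some $u\in[0,1]^n$. The derivative vanishes there, which says that
\[
\sum_{e'\in E}\frac{u_{e'}\,y_{e'}}{t_{e'}}=\frac{y_e}{t_e}
\]
for all $y\in\R^n$, and hence for $y=\bar z$. Put $D_e=\sum_vu_v\pa_v$ and $G_t=\prod_{e'}h_{t_{e'}}(z_{e'})$. The last identity means that $D_eG_t=-(\bar z_e/2t_e)\,G_t$. Holomorphic derivatives commute with multiplication by the $\bar z_v$, so
\[
\prod_e\pa^{l_e+1}h_{t_e}(z_e)=\prod_e\Big(-\frac{\bar z_e}{2t_e}\Big)^{l_e+1}G_t=\Big(\prod_eD_e^{\,l_e+1}\Big)G_t .
\]
The coefficients of each $D_e$ are constants in $[0,1]$. Integration by parts therefore gives
\[
|w(t)|\le n^N\|g\|_{C^N}\int_YG_t,\qquad N=\sum_e(l_e+1).
\]
Finally $\int_{(0,1]^E}G_t\,dt=\prod_eH(z_e)$, where $H(z)=\int_0^1h_t(z)\,dt=O(1+|\log|z||)$. Each $H(z_e)$ lies in $L^p(Y)$ for all finite $p$, so H\"older's inequality gives \eqref{eq-L1}.
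\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-int}(a)]
By the bound in Lemma \ref{lem-joint}, we may replace $g_\ep$ in \eqref{eq-adm} by its limit $g$. The lemma then shows that $\lim\int f_\ep$ exists and is continuous in $g$. It remains to show that it depends only on the limit $f$ of the family $f_\ep$.

Collect the factors of \eqref{eq-adm} that belong to the same pair, and write the term as $g\prod_p\rho_{p,\ep}(z_p)$. Here $p$ runs once over all pairs $j<k$ with $x_j=x_k$. By differentiating $q_\ep$ we see that each factor has the form
\[
\rho_\ep(z)=z^{-m}\chi(|z|^2/\ep),\qquad m\ge0,
\]
where $\chi$ is bounded and has a limit $\chi(\infty)$. For a test function $\phi$ on $\C$,
\[
\int_\C\rho_\ep\,\phi\,d^2z=\int_0^\infty\chi(r^2/\ep)\left(\int_0^{2\pi}\frac{\phi(re^{i\theta})}{r^me^{im\theta}}\,d\theta\right)r\,dr .
\]
The inner integral is bounded, because the Taylor terms of $\phi$ of degree less than $m$ integrate to zero. By dominated convergence, $\rho_\ep$ tends to a distribution that depends only on $m$ and $\chi(\infty)$. In particular, for $M\geq m$ it has the same limit as
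\[
\tilde\rho_\ep(z)=\chi(\infty)\,z^{M-m}q_\ep(z)^M=\chi(\infty)\,z^{-m}\big(1-e^{-|z|^2/2\ep}\big)^M .
\]

Now give each pair $p$ its own cutoff $\ep_p$, and replace $\rho_p$ by $\tilde\rho_p$ for one $p$. By Lemma \ref{lem-joint} the integral has a joint limit both before and after the replacement. We may compute both limits by first letting $\ep_p\to0$. During this step all the other factors form a fixed test function, so the two limits are equal.

Do this for one pair after another, with the same large $M$ in every term, and add the terms. The result is
\[
\lim_{\ep\to0}\int f_\ep=\lim_{\ep\to0}\int f\,\prod_p\big(1-e^{-|z_p|^2/2\ep}\big)^M .
\]
In particular the left side vanishes when $f=0$. Applying this to the difference of two admissible families finishes the proof.
\end{proof}

\subsection*{The Stokes formula}

\begin{proof}[Proof of Proposition \ref{prop-int}(b)]
We first check that $\dashint\Res_{jk}\alpha$ is symmetric in $j$ and $k$. Holomorphic derivatives of admissible families are admissible, so $\dashint\pa_vf=0$ by (a). If $\alpha=z_{12}^{-m-1}dz_1\wedge dz_2\wedge\gamma$, where $\gamma$ has no pole along $z_1=z_2$, then
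\[
\Res_{12}\alpha-\Res_{21}\alpha=\frac1{m!}\,dz\wedge\big(\pa_1^m-(-\pa_2)^m\big)\gamma\,\Big|_{z_1=z_2=z}.
\]
The operator in parentheses is divisible by $\pa_1+\pa_2$. So the difference is a $z$-derivative, and its integral is zero.

The assertion is thus invariant under relabelling the points. By linearity we may assume that $\alpha=f\,dz_1\wedge d^2z_2\cdots d^2z_n$. Then $\Res_{jk}\alpha=0$ for $1<j<k$, since $\alpha$ contains $d\bar z_j\wedge d\bar z_k$. Repeated use of the identity
\[
\frac1{z_{1j}\,z_{1k}}=\frac1{z_{jk}}\Big(\frac1{z_{1j}}-\frac1{z_{1k}}\Big)
\]
writes $f$ as a sum of terms with at most one pole in the variable $z_1$. By (a), both sides of the assertion depend linearly on the function $f$ alone. We may therefore assume that
\[
f=\frac{g\,\mu}{z_{1k}^{m+1}},\qquad m\ge0,
\]
where $g$ is smooth with compact support and $\mu$ is a product of inverse differences of $z_2,\dots,z_n$. (If $n=1$ there are no poles and the assertion is clear.) Only $\Res_{1k}\alpha$ can now be nonzero.

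Again by (a), we may choose the regularization. Replace $z_{1k}^{-m-1}$ by $\frac{(-1)^m}{m!}\pa^mq_\ep(z_{1k})$, and $\mu$ by the corresponding product $\mu_\ep$ of functions $q_\ep$. Integration by parts and \eqref{eq-q} give
\[
\int_\C\frac{\pa g}{\pa\bar z_1}\,\frac{(-1)^m}{m!}\,\pa^mq_\ep(z_{1k})\,d^2z_1
=-\frac\pi{m!}\int_\C(\pa_1^mg)\,h_\ep(z_{1k})\,d^2z_1 .
\]
As a function of $z_2,\dots,z_n$, the right side converges smoothly to $-\frac\pi{m!}\pa_1^mg|_{z_1=z_k}$. Its product with $\mu_\ep$ is therefore admissible. Since $d\bar z_1\wedge dz_1=2i\,d^2z_1$, we conclude that
\[
\dashint_{\Sigma^n}\db\alpha
=-2\pi i\,\dashint_{\Sigma^{n-1}}\frac{\mu}{m!}\,(\pa_1^mg)\big|_{z_1=z_k}\,d^2z_2\cdots d^2z_n
=-2\pi i\,\dashint_{\Sigma^{n-1}}\Res_{1k}\alpha .\qedhere
\]
\end{proof}

\end{document}
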